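\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dB}{\mathrm{d}^{\mathcal{B}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}

\title[Transverse and mixed ray transforms of all orders]{Invertibility of geodesic transverse and mixed ray transforms of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be a compact Riemannian manifold with boundary, of dimension $n\geq 3$. For all $k,\ell\geq 0$ we prove that the mixed ray transform of $k+\ell$ tensors is injective, modulo potential fields, near every boundary point with at least two positive principal curvatures. In particular, the transverse ray transform of any order is injective there. If the boundary is strictly convex and $M$ carries a strictly convex function, we obtain global injectivity together with a two-sided $L^2$--$H^{1/2}$ stability estimate. The tensors may take values in a vector bundle with an arbitrary connection.
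\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a compact connected Riemannian manifold of dimension $n\geq 3$ with smooth nonempty boundary. We write $S^k_\ell TM$ for the bundle of tensors with $k$ symmetric upper and $\ell$ symmetric lower indices. We allow coefficients in a complex vector bundle $E$ with an arbitrary connection; the classical case is the trivial line bundle with the trivial connection. A section $f$ of $S^k_\ell TM\otimes E$ is called a $(k,\ell)$ tensor, and is identified with the family of polynomials
\[
f(z;\eta,\zeta)=f^{i_1\cdots i_k}_{j_1\cdots j_\ell}(z)\,\eta_{i_1}\cdots\eta_{i_k}\zeta^{j_1}\cdots\zeta^{j_\ell},\qquad \eta\in T_z^*M,\quad \zeta\in T_zM .
\]

Let $\gamma$ be a unit speed geodesic with endpoints on $\partial M$, and let $\eta(t)$ be a parallel covector field along $\gamma$ with $\langle\eta,\dot\gamma\rangle=0$. The \emph{mixed ray transform} of $f$ is
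\[
L_{k,\ell}f(\gamma,\eta)=\int \TT_\gamma^{0,t}f(\gamma(t);\eta(t),\dot\gamma(t))\,\dd t ,
\]
where $\TT^{0,t}_\gamma$ is parallel transport in $E$ from $\gamma(t)$ to $\gamma(0)$. The special cases $T_k=L_{k,0}$ and $I_\ell=L_{0,\ell}$ are the \emph{transverse} and the \emph{longitudinal} ray transforms. Transverse transforms occur in polarization tomography, and $L_{2,2}$ occurs in the linearized travel time problem for shear waves \cite{Shara,dHSUZ}.

Two kinds of tensors are invisible. The first are the multiples of $q=\langle\eta,\zeta\rangle$. They form the kernel of the projection $\mathcal B$ onto trace-free tensors, so we may assume that $f$ is trace-free. The second are the potential fields $\dB v=\mathcal B\dd'v$, where $v$ is a trace-free $(k,\ell-1)$ tensor vanishing on $\partial M$ and
\[
\dd'v(z;\eta,\zeta)=(\nabla_\zeta v)(z;\eta,\zeta).
\]
One says that $L_{k,\ell}$ is \emph{$s$-injective} if every trace-free tensor in its kernel is a potential field. Tensors of negative order are zero by convention, so for $T_k$ this means injectivity.

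\medskip

Sharafutdinov \cite{Shara} treated these transforms on simple manifolds with small curvature, with the restriction $k<n$ for $T_k$. On simple surfaces the kernel of $L_{k,\ell}$ was found in \cite{dHSZ}, and $L_{1,1}$ and $L_{2,2}$ are $s$-injective on generic simple three dimensional manifolds \cite{dHSUZ}.

Uhlmann and Vasy \cite{UV} proved that $I_0$ is injective near a strictly convex boundary point, and globally under a convex foliation condition. This was extended to $I_1$ and $I_2$ in \cite{SUV}, and to $I_4$ in \cite{dHUZ}, where it is also indicated that the proof adapts to every order. Connections and Higgs fields were included in \cite{PSUZ}, for tensors of order at most one. The work closest to ours is that of Uhlmann and Zhai. They proved local $s$-injectivity near a strictly convex boundary point, and global $s$-injectivity when $\partial M$ is strictly convex and $M$ has a strictly convex function, in four cases: $T_1$ and $L_{1,1}$ in \cite{UZ1}, and $T_2$ and, for $n=3$ only, $L_{2,2}$ in \cite{UZ2}.

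\medskip

We settle the whole range. For all $k,\ell\geq0$, all $n\geq 3$, and all connections on $E$, we prove the following.
\begin{enumerate}
\item $L_{k,\ell}$ is locally $s$-injective near each boundary point at which \emph{at least two} principal curvatures are positive (Theorem \ref{thm:local}). The other $n-3$ curvatures are unrestricted.
\item If $\partial M$ is strictly convex and $M$ has a strictly convex function, then $L_{k,\ell}$ is $s$-injective, and for trace-free $f\in L^2(M)$
\[
C^{-1}\|L_{k,\ell}f\|_{H^{1/2}}\leq\inf_{v\in H^1_0(M)}\|f-\dB v\|_{L^2(M)}\leq C\|L_{k,\ell}f\|_{H^{1/2}}
\]
(Theorem \ref{thm:global}). Conjugate points are allowed.
\item Uniqueness propagates along foliations whose leaves are convex in only two directions, provided the corresponding geodesics escape (Theorem \ref{thm:foliation}).
\end{enumerate}
Estimates with the exponent $1/2$ were known for $I_0$, $I_1$, $I_2$ on simple manifolds, given $s$-injectivity \cite{AS}, and for $I_\ell$ in nonpositive curvature \cite{PS}. Under the foliation condition, such an estimate was proved for $I_0$ with an extra hypothesis on conjugate points \cite{Vasy}.

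We also obtain the $s$-injectivity of $L_{k,\ell}$ on negatively curved manifolds (Theorem \ref{thm:negative}). Finally, we treat the attenuated ray transform with a connection and a Higgs field on tensors of any degree (Theorem \ref{thm:higgs}). For manifolds with a strictly convex function, this answers a question of Guillarmou, Paternain, Salo and Uhlmann \cite[Section 1]{GPSU}.

We do not decide the case of exactly one positive principal curvature. Nor do we treat general simple manifolds, which need not carry a strictly convex function \cite{Amar,Lam}; to our knowledge that problem is open even for $I_2$.

\medskip

The proof has two parts. First, we write $\eta=\iota_{\dot\gamma}w$ with a parallel two-form $w$. This turns $L_{k,\ell}$ into $I_{k+\ell}$ with values in a larger bundle, and it replaces the rotation by a right angle used on surfaces in \cite{Shara,dHSZ}. Second, we prove a Carleman estimate for $I_m$ with an arbitrary connection, by perturbing a Fourier multiplier whose kernel is found by polynomial division. Several ingredients of the second part are borrowed. Exponential weights and averages over nearly tangent geodesics come from \cite{UV}, the weighted solenoidal gauge from \cite{SUV}, and the parabolic scaling from \cite{Vasy}. The observation that ellipticity needs only some geodesics conormal to each covector goes back to \cite{SU}. Our layer stripping is modelled on \cite{UV,PSUZ}.

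Section \ref{sec:setup} contains the reduction to the longitudinal transform and some preliminaries. Section \ref{sec:long} treats $I_m$ for bundle-valued tensors, and the theorems are stated and proved in Section \ref{sec:mixed}.

\section{Setting up the problem}\label{sec:setup}

We embed $M$ in its double $\wM$, and extend $g$, $E$ and the connection smoothly. Tensors in $L^2(M)$ are extended by zero. Norms are defined with an auxiliary Hermitian metric on $E$. Let $\rho_M\in C^\infty(\wM)$ be negative in the interior of $M$, positive outside $M$, and equal to the signed distance near $\partial M$. The principal curvatures of $\partial M$ are the eigenvalues of $\nabla^2\rho_M$ on $T\partial M$.

Let $O\subset M$ be relatively open. A geodesic segment in $O$ is \emph{$O$-local} if it meets $\partial M$ transversally at its two endpoints and nowhere else. These segments form an open set of geodesics. For $L^2$ tensors, the vanishing of a transform is understood almost everywhere.

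A $(0,m)$ tensor is called an $m$ tensor, and on such tensors we write $\dd=\dd'$. Along a geodesic,
\begin{equation}\label{ftc}
\frac{\dd}{\dd t}\,\TT_\gamma^{0,t}v(\gamma(t),\dot\gamma(t))=\TT_\gamma^{0,t}\,\dd v(\gamma(t),\dot\gamma(t)).
\end{equation}
For $v\in H^1$ this holds along almost every geodesic.

\subsection{The mixed ray transform as a longitudinal transform}
Give $E_k=S^k(\Lambda^2TM)\otimes E$ the induced connection. Its elements are $E$-valued homogeneous polynomials of degree $k$ in a two-form $w$. To a $(k,j)$ tensor $f$ we associate the $E_k$-valued $(k+j)$ tensor
\[
\PP f(\zeta,w)=f(\iota_\zeta w,\zeta).
\]
If $w$ is parallel along $\gamma$, then $\iota_{\dot\gamma}w$ is parallel and conormal to $\dot\gamma$, and every parallel conormal field arises in this way. Hence
\begin{equation}\label{reduction}
(I_{k+\ell}\PP f)(\gamma)(w)=L_{k,\ell}f(\gamma,\iota_{\dot\gamma}w).
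\end{equation}
To recognize the range of $\PP$, we set, for an $E_k$-valued $m$ tensor $V$ and a covector $\vartheta$,
\[
\QQ V(\zeta,w,\vartheta)=\langle\vartheta,\zeta\rangle^kV(\zeta,w)-V(\zeta,\vartheta\wedge\iota_\zeta w).
\]
This is an $(m+k)$ tensor with values in $S^kTM\otimes E_k$.

\begin{lemma}\label{lem:algebra}
Let $j\geq-1$. The kernel of $\PP$ on $(k,j)$ tensors consists of the multiples of $q$. Its range is the kernel of $\QQ$ on $E_k$-valued $(k+j)$ tensors. Moreover $\dd\PP=\PP\dB$ and $\dd\QQ=\QQ\dd$.
\end{lemma}

\begin{proof}
We work in one fiber, componentwise in $E$, with complex variables $\eta_i,\zeta_i$. For $\zeta\neq0$ the map $w\mapsto\iota_\zeta w$ is onto $\{\eta:q=0\}$. Since $q$ is irreducible, $\PP f=0$ if and only if $q$ divides $f$. The identity $\iota_\zeta(\vartheta\wedge\iota_\zeta w)=\langle\vartheta,\zeta\rangle\iota_\zeta w$ gives $\QQ\PP=0$.

Suppose $\QQ V=0$, and put $u_i(\eta,\zeta)=V(\zeta,\dd z^i\wedge\eta)$ for $i=1,2$. Then $\zeta_i^kV=\PP u_i$. Therefore $\zeta_2^ku_1=\zeta_1^ku_2$ in the integral domain $\mathcal R=\mathbb C[\eta,\zeta]/(q)$. Because $n\geq3$, the quadric $\sum_{i\geq2}\eta_i\zeta_i$ is irreducible. So $\zeta_1$ is a prime element of $\mathcal R$, and it does not divide $\zeta_2$. It follows that $u_1=\zeta_1^kv$ in $\mathcal R$, and hence $V=\PP v$. As $u_1$ has bidegree $(k,k+j)$, we may take $v$ of bidegree $(k,j)$. In particular $v=0$ if $j=-1$.

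Finally, $\PP$ and $\QQ$ are built from contractions and wedge products, which commute with parallel transport. By \eqref{ftc} we get $\dd\QQ=\QQ\dd$ and $\dd\PP=\PP\dd'$, and $\PP\dd'=\PP\dB$ by the first assertion.
\end{proof}

\subsection{Potential fields}
In any chart and trivialization, $\dd$ equals $\zeta\cdot\partial_z$ plus an operator of order zero. Its symbol is multiplication of polynomials by a linear form, so it is injective at every nonzero \emph{complex} covector. For a first order constant coefficient system $P$ with this property, Korn's inequality
\[
\|v\|_{H^1(\Omega)}\leq C(\|Pv\|_{L^2(\Omega)}+\|v\|_{L^2(\Omega)}),\qquad v\in H^1(\Omega),
\]
holds on every bounded Lipschitz domain \cite{Smith}. By a partition of unity it holds for $\dd$.

\begin{lemma}\label{lem:korn}
Let $\Omega\subset\wM$ be open and connected, and let $\Omega_+\subset\Omega$ be open and nonempty.
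\begin{enumerate}
\item[(i)] If $\dd v=0$ in $\Omega$ and $v=0$ in $\Omega_+$, then $v=0$ in $\Omega$.
\item[(ii)] If $\Omega$ is Lipschitz, then $\|v\|_{H^1(\Omega)}\leq C(\|\dd v\|_{L^2(\Omega)}+\|v\|_{L^2(\Omega_+)})$ for $v\in H^1(\Omega)$.
\item[(iii)] If $v\in H^1_{loc}(O)$ vanishes on $O\cap\partial M$ and $\dd v\in C^\infty(O)$, then $v\in C^\infty(O)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By ellipticity $v$ is smooth. Suppose that $v$ vanishes on a nonempty open subset of a convex ball in $\Omega$. From any point $z$ of the ball, an open set of directions leads to this subset. By \eqref{ftc} the polynomial $v(z,\cdot)$ vanishes on those directions, and so it is zero. Now use connectedness.

(ii) This follows from Korn's inequality, Rellich's theorem and (i).

(iii) Interior regularity follows from ellipticity. For $z$ near $\partial M$ and $\zeta$ near the outward normal, \eqref{ftc} expresses $v(z,\zeta)$ as an integral of $\dd v$ from $z$ to $\partial M$. This integral is smooth in $(z,\zeta)$ up to the boundary. The coefficients of a polynomial are linear combinations of its values at finitely many points of any given open set, so $v$ is smooth up to the boundary.
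\end{proof}

Taking $\Omega=\wM$ and $\Omega_+=\wM\setminus M$ in (ii), we find
\begin{equation}\label{poincare}
\|v\|_{H^1(M)}\leq C\|\dd v\|_{L^2(M)},\qquad v\in H^1_0(M).
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $f\in L^2(M)$ be a trace-free $(k,\ell)$ tensor.
\begin{enumerate}
\item[(i)] Assume that each component of $O$ meets $\partial M$. Let $\PP f=\dd V$ in $O$, where $V\in H^1_{loc}(O)$ vanishes on $O\cap\partial M$. Then $f=\dB v$ in $O$ for a trace-free $v\in H^1_{loc}(O)$ vanishing on $O\cap\partial M$. If $f$ is smooth in $O$, so is $v$.
\item[(ii)] $\displaystyle\inf_{v\in H^1_0(M)}\|f-\dB v\|_{L^2}\leq C\inf_{V\in H^1_0(M)}\|\PP f-\dd V\|_{L^2}$, with $v$ trace-free and $C$ independent of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\dd\QQ V=\QQ\PP f=0$. Extend $\QQ V$ by zero outside $M$. Lemma \ref{lem:korn}(i) gives $\QQ V=0$. By Lemma \ref{lem:algebra}, $\PP$ is a bundle isomorphism from the trace-free tensors onto $\ker\QQ$. So $V=\PP v$ with $v$ trace-free, and $\PP(f-\dB v)=0$. Smoothness follows from Lemma \ref{lem:korn}(iii).

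(ii) Let $V\in H_0^1(M)$. Since $\dd\QQ V=\QQ(\dd V-\PP f)$, estimate \eqref{poincare} gives $\|\QQ V\|_{H^1}\leq C\|\PP f-\dd V\|_{L^2}$. Projecting orthogonally onto the subbundle $\ker\QQ$, write $V=\PP v+V'$ with $v\in H^1_0$ trace-free and $\|V'\|_{H^1}\leq C\|\QQ V\|_{H^1}$. Then $\PP(f-\dB v)=\PP f-\dd V+\dd V'$, and the claim follows.
\end{proof}

\subsection{Averages over geodesics}
Let $Z=\R\times\Sp^{n-2}\subset\R^n$, with points $\theta=(\lambda,\omega)$. An \emph{amplitude} is a smooth matrix function $a(z,\theta,t)$ on $\R^n\times Z\times\R$ for which all the seminorms
\[
|a|_j=\max_{i\leq j}\ \sup\ \langle\lambda\rangle^j\langle t\rangle^j|\nabla^i a|
\]
are finite. Here $\langle s\rangle=(1+|s|^2)^{1/2}$. Put
\[
\Op(a)f(z)=\int_Z\int_\R a(z,\theta,t)f(z+t\theta)\,\dd t\,\dd\theta .
\]
The map $\theta\mapsto\Theta=\theta/\langle\lambda\rangle$ identifies $Z$ with $\Sp^{n-1}$ minus two poles, and $\dd\theta=\langle\lambda\rangle^n\dd\Theta$.

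\begin{lemma}\label{lem:op}
There are $j$ and $C$ such that $\|\Op(a)\|_{L^2\to H^1}\leq C|a|_j$. If $a$ does not depend on $z$, then $\Op(a)$ is a Fourier multiplier $\sigma_a(\Xi)$. In that case $\langle\Xi\rangle\sigma_a(\Xi)$ extends continuously to the radial compactification $\overline{\R^n}$, and its value at infinity in the direction $\hat\Xi$ is
\begin{equation}\label{infinity}
2\pi\int_{\Sp^{n-1}\cap\hat\Xi^\perp}\langle\lambda\rangle^{n-1}a(\theta,0)\,\dd\Theta .
\end{equation}
\end{lemma}

\begin{proof}
The left symbol of $\Op(a)$ is
\[
\sigma_a(z,\Xi)=\int_{\Sp^{n-1}}G(z,\Theta,\Xi\cdot\Theta)\,\dd\Theta,\qquad G(z,\Theta,s)=\langle\lambda\rangle^n\int a(z,\theta,t)e^{\ii t\langle\lambda\rangle s}\,\dd t .
\]
The function $G$ extends continuously by zero to the poles, and $|G|\leq C|a|_j\langle s\rangle^{-2}$ for $j$ large. For $|\hat\Xi|=1$ and $R>0$,
\[
R\,\sigma_a(z,R\hat\Xi)=\int_{-R}^R\Big(1-\frac{s^2}{R^2}\Big)^{\frac{n-3}2}\int_{\Sp^{n-1}\cap\hat\Xi^\perp}G\Big(z,\frac sR\hat\Xi+\sqrt{1-\frac{s^2}{R^2}}\,\Theta,s\Big)\,\dd\Theta\,\dd s .
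\]
This gives $|\sigma_a|\leq C|a|_j\langle\Xi\rangle^{-1}$. By dominated convergence it also gives the limit \eqref{infinity}, uniformly in $\hat\Xi$. Every derivative of $\sigma_a$ in $(z,\Xi)$ is the symbol of another amplitude, so it obeys the same bound with a larger $j$. The Calder\'on--Vaillancourt theorem, applied to $\sigma_a$ and to $\partial_z\sigma_a+\ii\Xi\sigma_a$, proves the norm estimate.
\end{proof}

The next lemma is standard. We include the argument because conjugate points are allowed. Let $M_1$ be a compact nontrapping manifold with strictly convex boundary. Let $\mathcal G$ be the manifold of its maximal geodesics, parametrized by their initial data on $\partial M_1$. For a smooth matrix weight $b$ with compact support in the interior of $SM_1$, put $I^bu(\gamma)=\int b(\gamma,\dot\gamma)u(\gamma(t))\,\dd t$.

\begin{lemma}\label{lem:mapping}
The maps $I^b:L^2(M_1)\to H^{1/2}(\mathcal G)$ and $(I^b)^*:H^{1/2}(\mathcal G)\to H^1(M_1)$ are bounded.
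\end{lemma}

\begin{proof}
By a partition of unity, we may assume that $b$ is supported in a small flow box, which each geodesic crosses at most once. Then $(I^b)^*I^b$ involves only short segments, and so it is a pseudodifferential operator of order $-1$ \cite{FSU}. Hence $I^b:H^{-1/2}\to L^2$ and $(I^b)^*:L^2\to H^{1/2}$ are bounded, for every weight $b$. A first derivative of $I^bu$ is a finite sum of such transforms of $u$ and of its first derivatives. The same is true for the adjoint. Thus $I^b:H^{1/2}\to H^1$ and $(I^b)^*:H^1\to H^{3/2}$ are bounded. Interpolation finishes the proof.
\end{proof}

\section{Longitudinal ray transform of bundle-valued $m$ tensors}\label{sec:long}

In this section $m\geq0$, the bundle $E$ and its connection are arbitrary and fixed.

\subsection{Ellipticity}
We begin with a translation invariant model on $\R^n$, with coordinates $z=(x,y)\in\R\times\R^{n-1}$. Let $\mathcal P_m$ be the space of homogeneous polynomials of degree $m$ in $\theta=(\lambda,\omega)\in\R\times\R^{n-1}$, with values in a fixed fiber of $E$. Give it any inner product. Let $H$ be a real quadratic form on $\R^{n-1}$. Let $\mathcal C\subset\Sp^{n-2}$ be an open set which contains a great circle and on which $H\geq2h_0>0$.

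The model geodesics solve $\ddot x=H(\dot y)$, $\ddot y=0$. After conjugation by $e^x$, the corresponding operator $\dd$ becomes
\[
D_0=\theta\cdot\partial_z-\lambda+H(\omega)\partial_\lambda:\ H^1(\R^n;\mathcal P_{m-1})\to L^2(\R^n;\mathcal P_m).
\]
For $\chi\in C_c^\infty((-1,1)\times\mathcal C)$, the conjugated average of the model ray transform is $N_0=\Op(a_H)$, where
\[
a_H(\theta,t)u=e^{-t\lambda}\,\chi\big(\lambda-\tfrac t2H(\omega),\omega\big)\,u\big(\lambda+\tfrac t2H(\omega),\omega\big),\qquad u\in\mathcal P_m .
\]
This is an amplitude, since $t\lambda\geq h_0t^2-|t|$ and $|\lambda|\leq1+C|t|$ on its support. We allow $\chi$ to be a finite list of functions, and then $N_0$ is the corresponding list of operators.

\begin{lemma}\label{lem:model}
There is a finite list $\chi$ such that
\begin{equation}\label{modelest}
\|v\|_{H^1}\leq C\|D_0v\|_{L^2},\qquad \|f\|_{L^2}\leq C\big(\|N_0f\|_{H^1}+\|D_0^*f\|_{H^{-1}}\big).
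\end{equation}
\end{lemma}

\begin{proof}
Write $\Xi=(\xi,\mu)$ and $H=H(\omega)$. The symbol of $D_0$ is
\[
\sigma_D(\Xi)=(\ii\xi-1)\lambda+\ii\mu\cdot\omega+H\partial_\lambda .
\]
After the substitution $\lambda\mapsto\lambda+tH/2$, the symbol of $N_0$ for a single $\chi$ is
\[
\sigma_\chi(\Xi)u=\int_Z\chi(\theta)Ju(\theta)\,\dd\theta,\qquad Ju(\theta)=\int_\R e^{(\ii\xi-1)(\lambda t+Ht^2/2)+\ii t\mu\cdot\omega}\,u(\lambda+tH,\omega)\,\dd t .
\]
The normalized symbols $\tilde\sigma_D=\langle\Xi\rangle^{-1}\sigma_D$ and $\tilde\sigma_\chi=\langle\Xi\rangle\sigma_\chi$ are continuous on $\overline{\R^n}$. We claim that at each point of $\overline{\R^n}$
\begin{equation}\label{exact}
\tilde\sigma_D\ \text{is injective},\qquad \bigcap_\chi\ker\tilde\sigma_\chi\subset\operatorname{ran}\tilde\sigma_D .
\end{equation}

\emph{Finite points.} The operator $\sigma_D$ raises the degree in $\lambda$ by one, and multiplies the leading coefficient by $\ii\xi-1\neq0$. So it is injective. By descending induction on the degree in $\lambda$, every $u\in\mathcal P_m$ can be written as
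\[
u=\sigma_Du'+u_0(\omega),\qquad u'\in\mathcal P_{m-1}.
\]
The integrand of $J\sigma_Du'$ is a derivative in $t$, so $J\sigma_Du'=0$ for $\omega\in\mathcal C$. Also, $Ju_0$ is $u_0(\omega)$ times a Gaussian integral, which never vanishes. If $\sigma_\chi u=0$ for all $\chi$, then $u_0=0$ on $\mathcal C$. Being a homogeneous polynomial, $u_0$ is zero.

\emph{Points at infinity.} Here $\tilde\sigma_D$ is multiplication by $\ii\hat\Xi\cdot\theta$, which is injective. Suppose that $\tilde\sigma_\chi u=0$ for all $\chi$. By \eqref{infinity}, $u$ vanishes on the intersection of $\hat\Xi^\perp$ with the open cone over $(-1,1)\times\mathcal C$. This intersection is nonempty, because the great circle in $\mathcal C$ contains a vector $\omega$ with $(0,\omega)\perp\hat\Xi$. So $u$ vanishes on an open subset of the hyperplane $\hat\Xi^\perp$, and it is divisible by $\hat\Xi\cdot\theta$. This proves \eqref{exact}.

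It follows that at each point, $\tilde\sigma_D^*$ and finitely many $\tilde\sigma_\chi$ have no common kernel. This is an open condition and $\overline{\R^n}$ is compact, so one finite list serves at all points, with a uniform lower bound. Similarly $\tilde\sigma_D$ is bounded below. Plancherel's theorem gives \eqref{modelest}.
\end{proof}

\subsection{The gauge condition and the local estimate}
Let $K\subset M$ be compact and let $p\in K\cap O$. We call $p$ an \emph{exposed point} of $K$ if there are a smooth function $\rho$ near $p$ and a two dimensional plane $\Pi\subset\ker\dd\rho(p)$ such that
\[
\rho(p)=0,\qquad \dd\rho(p)\neq0,\qquad \rho\leq0\ \text{on $K$ near $p$},\qquad \nabla^2\rho|_\Pi>0,
\]
and one of the following holds:
\begin{enumerate}
\item[(a)] $p\in\partial M$ and $\rho=\rho_M$;
\item[(b)] $p\notin\partial M$, and each unit vector of $\Pi$ is the velocity $\dot\gamma(0)$ of an $O$-local geodesic that meets $K$ only at $t=0$.
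\end{enumerate}

Fix such a point. Put $x=\rho-\kappa\operatorname{dist}(\cdot,p)^2$, with $\kappa>0$ so small that $\nabla^2x|_\Pi>0$. Complete $x$ to coordinates $z=(x,y)$ centered at $p$, with the vectors $\partial_{y^j}$ orthonormal at $p$, and trivialize $E$. The geodesic equation reads $\ddot z=\Gamma(z;\dot z)$, and
\[
\dd=\zeta\cdot\partial_z+\Gamma(z;\zeta)\cdot\partial_\zeta+A(z;\zeta),
\]
where $\Gamma$ is quadratic and the connection matrix $A$ is linear in $\zeta$. Put $H_z(\omega)=\Gamma^x(z;(0,\omega))$, where superscripts denote components. Then $H=H_0$ is the Hessian of $x$ on $\ker\dd x(p)$.

Choose a small open neighborhood $\mathcal C\subset\Sp^{n-2}$ of the unit circle of $\Pi$, with $H\geq2h_0>0$ on $\mathcal C$. In case (b) we also arrange that the property in (b) holds for all $(0,\omega)$ with $\omega\in\overline{\mathcal C}$. This is possible: for small $t\neq 0$ these geodesics lie in $\{\rho>0\}$, and for the remaining times we use continuity and transversality. Fix $\chi$ as in Lemma \ref{lem:model}.

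Next we extend the coefficients to $\R^n$. Take $\phi\in C_c^\infty(\{|z|<2\})$ with $0\leq\phi\leq1$ and $\phi=1$ for $|z|\leq1$. For small $r>0$, replace $\Gamma$ and $A$ by
\[
\Gamma(0;\cdot)+\phi(z/r)\big(\Gamma(z;\cdot)-\Gamma(0;\cdot)\big)\quad\text{and}\quad\phi(z/r)A .
\]
Nothing changes in $\{|z|\leq r\}$. On all of $\R^n$ we now have $H_z-H=O(r)$, so $H_z\geq h_0$ on $\mathcal C$. Geodesics, parallel transport and $\dd$ are defined by the new coefficients, and \eqref{ftc} still holds.

Let $\tau=\epsilon^{-2}$ be a large parameter, and write
\[
z_\epsilon=(\epsilon^2x,\epsilon y),\qquad\theta_\epsilon=(\epsilon\lambda,\omega).
\]
For $t_0>0$ take $\psi\in C_c^\infty((-2t_0,2t_0))$ with $\psi=1$ on $[-t_0,t_0]$. Define
\[
N_\tau f(z)=\epsilon^{-1}\int_Z\int_\R\chi(\theta)\psi(t)\,\TT_\gamma^{0,t}f(\gamma(t),\dot\gamma(t))\,\dd t\,\dd\theta,\qquad\gamma(0)=z,\quad\dot\gamma(0)=\theta_\epsilon .
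\]

\begin{lemma}\label{lem:carleman}
Let $r$, and then $t_0$, be sufficiently small. There are $C,c_0>0$ such that the following holds for all large $\tau$ and all compactly supported $m$ tensors $f\in L^2(\R^n)$.
\begin{enumerate}
\item[(i)] $\|e^{\tau x}N_\tau f\|_{H^1}\leq\tau^C\|e^{\tau x}f\|_{L^2}$.
\item[(ii)] Fix $\beta,\beta'\in C_c^\infty(\R^n)$ with $\beta'=1$ near $\supp\beta$. For some $c'>0$ and all large $\tau$, both depending on these cutoffs,
\[
\|(1-\beta')e^{\tau x}N_\tau(\beta f)\|_{H^1}\leq e^{-c'\tau}\|e^{\tau x}f\|_{L^2}.
\]
\item[(iii)] There is an $(m-1)$ tensor $v\in H^1_{loc}(\R^n)$ with $\|e^{\tau x}v\|_{L^2}\leq\tau^C\|e^{\tau x}f\|_{L^2}$ and
\[
\|e^{\tau x}(f-\dd v)\|_{L^2}\leq\tau^C\|e^{\tau x}N_\tau f\|_{H^1}+e^{-c_0\tau}\|e^{\tau x}f\|_{L^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f^\epsilon(z,\theta)=e^xf(z_\epsilon,\theta_\epsilon)$. The $L^2$ and $H^1$ norms of $f^\epsilon$ and of $e^{\tau x}f$ are comparable up to powers of $\tau$. Define the rescaled operators by
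\[
D_\epsilon v^\epsilon=(\epsilon\,\dd v)^\epsilon,\qquad N^\epsilon f^\epsilon(z)=e^x(N_\tau f)(z_\epsilon).
\]
We compare them with $D_0$ and $N_0$. A direct computation gives
\[
D_\epsilon=\theta\cdot\partial_z-\lambda+\Gamma^x(z_\epsilon;\theta_\epsilon)\partial_\lambda+\epsilon\,\Gamma^y(z_\epsilon;\theta_\epsilon)\cdot\partial_\omega+\epsilon A(z_\epsilon;\theta_\epsilon).
\]
So $D_\epsilon-D_0$ is multiplication by a matrix function, and
\begin{equation}\label{Dclose}
\|D_\epsilon-D_0\|_{L^2\to L^2}\leq C(r+\epsilon),
\end{equation}
with $C$ independent of $r$.

\emph{The amplitude of $N^\epsilon$.} We first work in the original variables and parametrize geodesics by their chords. For $\theta\in Z$ with $|\lambda|<2$, the geodesic with initial data $(z,\theta)$ satisfies
\[
\gamma(t)=z+t\big(\theta+\tfrac t2\Gamma(z;\theta)+O(t^2)\big)=z+t'\theta',
\]
where $\theta'\in Z$ and $t'/t>0$. The map $(\theta,t)\mapsto(\theta',t')$ is smooth. At $t=0$ it is the identity and has Jacobian $1$. For small $t_0$ it is therefore a diffeomorphism of $\{|\lambda|<2,\ |t|<3t_0\}$ onto its image. All derivatives of its inverse are bounded uniformly in $z$, because the coefficients are constant outside a compact set. In the new variables,
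\[
\dot\gamma(0)=\theta'+t'\alpha_-,\qquad\dot\gamma(t)=\theta'+t'\alpha_+,
\]
where $\alpha_\pm(z,\theta',t')$ are smooth with bounded derivatives. The Taylor expansion above gives
\[
\alpha_\pm^x(z,(0,\omega'),0)=\pm\tfrac12H_z(\omega').
\]

Now substitute $(z_\epsilon,\theta_\epsilon,\epsilon t)$ for $(z,\theta',t')$, and note that $z_\epsilon+\epsilon t\theta_\epsilon=(z+t\theta)_\epsilon$. We obtain $N^\epsilon=\Op(a_\epsilon)$, with
\[
a_\epsilon(z,\theta,t)u=e^{-t\lambda}\,\chi(\lambda+t\alpha_-^x,\,\omega+\epsilon t\alpha_-^y)\,W\,u(\lambda+t\alpha_+^x,\,\omega+\epsilon t\alpha_+^y).
\]
Here $W$ is the product of $\psi$, the parallel transport and the Jacobian. It equals the identity at $t=0$. The functions $W$ and $\alpha_\pm$ are evaluated at $(z_\epsilon,\theta_\epsilon,\epsilon t)$.

On the support of $a_\epsilon$, the quantities $|\epsilon\lambda|$, $|\epsilon t|$ and $\operatorname{dist}(\omega,\mathcal C)$ are $O(t_0+\epsilon)$. So $\alpha_-^x\leq-h_0/4$ there, if $t_0$ and $\epsilon$ are small. Since also $|\lambda+t\alpha_-^x|<1$, we get
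\[
|\lambda|\leq1+C|t|,\qquad t\lambda\geq\tfrac14h_0t^2-|t| .
\]
Each differentiation of $a_\epsilon$ costs at most a power of $\langle t\rangle$. Hence, uniformly in $\epsilon$,
\begin{equation}\label{gauss}
|\nabla^ja_\epsilon|\leq C_je^{-h_0t^2/8},\qquad |\lambda|\leq1+C|t|\ \text{ on }\supp a_\epsilon .
\end{equation}
Lemma \ref{lem:op} now gives (i). Moreover, by \eqref{gauss}, an amplitude of this form which is supported in $|t|\geq c/\epsilon$ has all seminorms $O(e^{-c'\tau})$ for some $c'>0$. This proves (ii), because the extra factor $(1-\beta')(z_\epsilon)\,\beta((z+t\theta)_\epsilon)$ forces $|t|\geq c/\epsilon$. It also proves
\begin{equation}\label{ND}
\|N^\epsilon D_\epsilon v\|_{H^1}\leq Ce^{-c'\tau}\|v\|_{L^2},\qquad v\in H^1 .
\end{equation}
Indeed, by \eqref{ftc} and an integration by parts, $N^\epsilon D_\epsilon$ has the same form as $N^\epsilon$, with $\psi$ replaced by $-\epsilon\psi'$.

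\emph{Comparison with the model.} Let $\tilde a_\epsilon$ be the amplitude $a_H$ with $H$ replaced by $H_{z_\epsilon}$. As $\epsilon\to0$, the difference $a_\epsilon-\tilde a_\epsilon$ tends to zero with all derivatives, uniformly for $z\in\R^n$ and bounded $(\lambda,t)$. Both amplitudes satisfy \eqref{gauss}, so the difference tends to zero in every seminorm. The derivatives of $H_{z_\epsilon}$ in $z$ are $O(\epsilon)$, and $H_{z_\epsilon}-H=O(r)$. Thus $\limsup_{\epsilon\to0}|\tilde a_\epsilon-a_H|_j\leq C_jr$. By Lemma \ref{lem:op},
\begin{equation}\label{Nclose}
\limsup_{\epsilon\to0}\|N^\epsilon-N_0\|_{L^2\to H^1}\leq Cr,
\end{equation}
with $C$ independent of $r$ and $t_0$.

\emph{The gauge.} By \eqref{Dclose} and \eqref{Nclose}, if $r$ is small, then \eqref{modelest} holds for $D_\epsilon$ and $N^\epsilon$, uniformly for small $\epsilon$. In particular $D_\epsilon:H^1\to L^2$ has closed range. Let $D_\epsilon v^\epsilon$ be the orthogonal projection of $f^\epsilon$ onto this range. Then
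\[
\|v^\epsilon\|_{H^1}\leq C\|f^\epsilon\|_{L^2},\qquad D_\epsilon^*(f^\epsilon-D_\epsilon v^\epsilon)=0 .
\]
The second estimate in \eqref{modelest}, together with \eqref{ND}, gives
\[
\|f^\epsilon-D_\epsilon v^\epsilon\|_{L^2}\leq C\|N^\epsilon f^\epsilon\|_{H^1}+Ce^{-c'\tau}\|f^\epsilon\|_{L^2}.
\]
Undoing the scaling proves (iii), with $\epsilon v$ in the role of $v$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $p$ be an exposed point of $K$. There exist
\begin{itemize}
\item an open neighborhood $U$ of $K$ in $M$,
\item a small geodesic ball $B\subset\wM$ about $p$, with $B\cap\{\rho>0\}$ connected,
\item a nonempty open set $B_+\subset B\cap\{\rho>0\}$, disjoint from $U$,
\end{itemize}
and $c_1>0$, with the following property. For all large $\tau$, and every $m$ tensor $f\in L^2(M)$ vanishing outside $U$, there is $v\in H^1(B)$ such that
\begin{equation}\label{localest}
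\|f-\dd v\|_{L^2(B)}+\|v\|_{L^2(B_+)}\leq C_\tau\|R_\tau f\|_{H^1}+e^{-c_1\tau}\|f\|_{L^2}.
\end{equation}
Here
\[
R_\tau f(z)=\int_{S_z\wM}b_\tau(z,\zeta)\,I_mf(\gamma_{z,\zeta})\,\dd\zeta,
\]
the weight $b_\tau$ is smooth and supported over a small neighborhood of $p$, and $\gamma_{z,\zeta}$ is a segment of the geodesic through $(z,\zeta)$ which meets $M$ in an $O$-local geodesic or in at most one point.

In particular, if $I_mf$ vanishes on $O$-local geodesics, then $f=\dd v$ in $B$ for some $v\in H^1(B)$ with $v=0$ in $B_+$.
\end{proposition}

\begin{proof}
Take $r$ so small that, on $\{|z|\leq r\}$, we have $\rho\leq0$ at the points of $K$ and every point of $M$ lies in $O$. In case (b) we also let this ball avoid $\partial M$. Take $\beta_0\in C_c^\infty(\{|z|<r\})$ with $\beta_0=1$ for $|z|\leq r/2$. We will apply Lemma \ref{lem:carleman} to $\beta_0f$.

Consider the geodesics with initial data $(z,\theta_\epsilon)$, where $\theta\in\supp\chi$ and $z$ lies in a small ball $B_1\subset\{|z|<r/2\}$ about $p$. If $t_0$, then $B_1$, and then $\epsilon$ are small, these geodesics stay in $\{|z|<r/2\}$ for $|t|\leq2t_0$, and the following holds.
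\begin{itemize}
\item In case (a), $\rho\circ\gamma$ is strictly convex for $|t|\leq2t_0$, and it is positive and increasing in $|t|$ for $t_0\leq|t|\leq2t_0$. So this segment meets $M$ in an $O$-local geodesic inside $\{|t|<t_0\}$, or in at most one point.
\item In case (b), $\gamma$ extends to an $O$-local geodesic of $M$. By compactness of $\overline{\mathcal C}$, its part with $|t|\geq t_0$ avoids a fixed neighborhood $U$ of $K$.
\end{itemize}
In case (a) we start with $U=M$. In both cases the cutoffs $\psi$ and $\beta_0$ have no effect on the integrals of $f$ along these geodesics.

Choose $\beta,\beta'\in C_c^\infty(B_1)$ with $\beta=1$ near $p$ and $\beta'=1$ near $\supp\beta$. After reparametrizing the geodesics to unit speed, $\beta'N_\tau(\beta_0f)$ has the form $R_\tau f$. Thus
\[
N_\tau(\beta_0f)=R_\tau f+(1-\beta')N_\tau(\beta f)+(1-\beta')N_\tau((\beta_0-\beta)f).
\]
We estimate the second term by Lemma \ref{lem:carleman}(ii) and the third by Lemma \ref{lem:carleman}(i). Note that $x\leq\rho$ on $\{|z|\leq r\}$, and that $\rho-x$ has a positive lower bound on $\supp(\beta_0-\beta)$. So Lemma \ref{lem:carleman}(iii) provides $v$ with
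\begin{align*}
\|e^{\tau x}(\beta_0f-\dd v)\|_{L^2}&\leq C_\tau\|R_\tau f\|_{H^1}+e^{-3c_2\tau}\|e^{\tau\rho}f\|_{L^2(|z|<r)},\\
\|e^{\tau x}v\|_{L^2}&\leq\tau^C\|e^{\tau\rho}f\|_{L^2(|z|<r)} .
\end{align*}
The constant $c_2>0$ does not change when $U$ is made smaller.

Choose $B\subset B_1\cap\{x>-c_2\}$. Then choose $\delta\in(0,c_2)$ so that $B_+=B\cap\{x>2\delta\}$ is nonempty. Finally shrink $U$ so that $\rho\leq\delta$ on $U\cap\{|z|\leq r\}$. The two inequalities now give \eqref{localest}, for any $c_1<\delta$.

If $I_mf$ vanishes on $O$-local geodesics, then $R_\tau f=0$. By Lemma \ref{lem:korn}(ii), the tensors $v$ in \eqref{localest} converge in $H^1(B)$ as $\tau\to\infty$. Their limit has the stated properties.
\end{proof}

\subsection{Layer stripping and stability}
Let $\tx\in C^\infty(M)$, $c\in\R$ and $O=\{\tx>-c\}$. We say that $O$ satisfies \emph{condition} (F) if the following two properties hold.
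\begin{enumerate}
\item[(F1)] At each $p\in O\cap\partial M$, at least two principal curvatures of $\partial M$ are positive, and $\dd\tx(\zeta)>0$ for some vector $\zeta$ pointing strictly out of $M$.
\item[(F2)] At each $p\in O\setminus\partial M$ we have $\dd\tx(p)\neq0$, and there is a plane $\Pi\subset\ker\dd\tx(p)$ with $\nabla^2\tx|_\Pi>0$. Each unit vector of $\Pi$ is the velocity $\dot\gamma(0)$ of an $O$-local geodesic with $\tx(\gamma(t))>\tx(p)$ for $t\neq0$.
\end{enumerate}
Put $K_s=\{z\in M:\tx\leq s\}$. Under (F), each $p\in O$ is an exposed point of $K_{\tx(p)}$; in case (b) we take $\rho=\tx-\tx(p)$. Also, each $p\in O$ is joined to $\partial M$ inside $\{\tx\geq\tx(p)\}$.

\begin{proposition}\label{prop:layer}
Assume \textup{(F)}. Let $f\in L^2(M)$ be an $m$ tensor such that $I_mf$ vanishes on $O$-local geodesics. Then $f=\dd v$ in $O$ for some $v\in H^1_{loc}(O)$ vanishing on $O\cap\partial M$.
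\end{proposition}

\begin{proof}
By a \emph{potential off $K$} we mean a tensor $v\in H^1_{loc}(\wM\setminus K)$ which vanishes outside $M$ and satisfies $\dd v=f$.

\emph{Step 1.} Let $v$ be a potential off $K$, and let $p$ be an exposed point of $K$. We claim that on a ball $B$ about $p$ there is $v_p\in H^1(B)$ with
\[
\dd v_p=f\ \text{ in }B,\qquad v_p=v\ \text{ in }B\cap\{\rho>0\}.
\]
In case (a), $p$ is an exposed point of $M$ itself, so Proposition \ref{prop:local} applies directly to $f$. In case (b), take $U$, $B$, $B_+$ from that proposition. Take a smooth function $\phi$ which vanishes near $K$ and equals $1$ near $M\setminus U$. Then $\phi v\in H^1_0(M)$. So $f-\dd(\phi v)$ has zero transform on $O$-local geodesics, and it vanishes outside $U$. Hence it equals $\dd v'$ in $B$, with $v'=0$ in $B_+$, and we put $v_p=\phi v+v'$. In both cases $v_p=v$ in $B_+$. Lemma \ref{lem:korn}(i) extends this equality to $B\cap\{\rho>0\}$.

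\emph{Step 2.} For $s\geq-c$, every component of $\wM\setminus K_s$ meets $\wM\setminus M$. So a potential off $K_s$ is unique, by Lemma \ref{lem:korn}(i). It exists for large $s$. Let $s$ be the infimum of the values in $[-c,\infty)$ for which it exists. By uniqueness, these potentials combine to a potential $v$ off $K_s$. We must show that $s=-c$.

Suppose that $s>-c$, and apply Step 1 at a point $p$ of the compact set $\Sigma=\{\tx=s\}$. If $p\notin\partial M$, then $v_p=v$ in $B\setminus K_s$. If $p\in\partial M$, extend the vector in (F1) to a vector field. Its flow joins each point of $M\setminus K_s$ near $p$ to $B\setminus M$, inside $B\setminus K_s$. By Lemma \ref{lem:korn}(i), again $v_p=v$ off $K_s$ near $p$.

By compactness there is $\delta>0$ such that, for each $p\in\Sigma$, the ball $B(p,3\delta)$ is convex and carries a solution of $\dd v_p=f$ equal to $v$ off $K_s$. Suppose that $B(p,\delta)$ meets $B(p',\delta)$. Then $B(p,3\delta)\cap B(p',3\delta)$ is connected and contains $p'$, which lies in the closure of $\wM\setminus K_s$. So $v_p=v_{p'}$ on this intersection. Thus $v$ extends to the union of $\wM\setminus K_s$ and the balls $B(p,\delta)$. This union contains $\wM\setminus K_{s'}$ for some $s'<s$, which is a contradiction.
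\end{proof}

For the rest of this section, assume that $\partial M$ is strictly convex and that $\tx\in C^\infty(M)$ is strictly convex, that is, $\nabla^2\tx>0$. Fix $M_1=\{\rho_M\leq\delta\}$ with $\delta>0$ so small that $\tx$ extends to a strictly convex function on $M_1$, and the hypersurfaces $\{\rho_M=s\}$, $0\leq s\leq\delta$, are strictly convex. Then $M_1$ is nontrapping, and a geodesic moving away from $M$ in this collar never returns. So each geodesic of $M_1$ meets $M$ in a connected set. We regard $I_mf$ as a section over the manifold $\mathcal G$ of geodesics of $M_1$. It is supported in a fixed compact subset of $\mathcal G$, on which all the usual $H^{1/2}$ norms are equivalent.

\begin{proposition}\label{prop:stability}
Under these assumptions, for all $m$ tensors $f\in L^2(M)$,
\[
\inf_{v\in H_0^1(M)}\|f-\dd v\|_{L^2(M)}\leq C\|I_mf\|_{H^{1/2}(\mathcal G)} .
\]
\end{proposition}

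\begin{proof}
\emph{Geometry.} Let $z_0$ be a minimum point of $\tx$. Since $\partial M$ is strictly convex, each $p\neq z_0$ is joined to $z_0$ by a geodesic in $M$ \cite[Chapter 3]{PSU}. By strict convexity of $\tx$ along it, $\tx(p)>\tx(z_0)$, and $\tx$ has negative derivative at $p$ in its direction. It follows that $M\setminus\{z_0\}$ satisfies (F), with any plane $\Pi\subset\ker\dd\tx(p)$ in (F2).

From now on, exposed points are understood with $O=M$. The point $z_0$ is an exposed point of $\{z_0\}$. This is clear if $z_0\in\partial M$. Otherwise no geodesic through $z_0$ returns to $z_0$, and we may take any $\rho$ with $\rho(z_0)=0$, $\dd\rho(z_0)\neq0$ and positive Hessian. Consequently every nonempty compact set $K\subset M$ has an exposed point, namely a point at which $\tx|_K$ is largest.

\emph{Uniqueness.} Let $I_mf=0$. Proposition \ref{prop:layer} gives a potential $v$ off $\{z_0\}$. Step 1 of its proof gives a solution $v_{z_0}$ on a ball $B$ about $z_0$, and $v_{z_0}=v$ on the connected set $B\setminus\{z_0\}$. So $f=\dd v$ with $v\in H^1_0(M)$.

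\emph{Stability.} The space $\dd H^1_0(M)$ is closed in $L^2(M)$, by \eqref{poincare}. If the estimate fails, there are tensors $f_j$ with
\[
f_j\perp\dd H^1_0(M),\qquad\|f_j\|_{L^2}=1,\qquad\|I_mf_j\|_{H^{1/2}}\to0 .
\]
By uniqueness, $f_j\to0$ weakly. After passing to a subsequence, the measures $|f_j|^2\,\dd\mathrm{vol}$ converge weakly to a probability measure $\nu$ on $M$. Let $p$ be an exposed point of $K=\supp\nu$, and take $U$, $B$, $B_+$ from Proposition \ref{prop:local}.

Let $f_j'$ be equal to $f_j$ in $U$ and to zero elsewhere. Then $f_j-f_j'\to0$ in $L^2$, so $I_mf_j'\to0$ in $H^{1/2}$ by Lemma \ref{lem:mapping}. The operator $R_\tau$ has the form $(I^b)^*I_m$. The same lemma therefore gives $R_\tau f_j'\to0$ in $H^1$ for each fixed $\tau$. Applying \eqref{localest} with $\tau=\tau_j\to\infty$ slowly enough, we obtain $v_j\in H^1(B)$ with
\[
f_j-\dd v_j\to0\ \text{ in }L^2(B),\qquad v_j\to0\ \text{ in }L^2(B_+).
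\]
By Lemma \ref{lem:korn}(ii), $v_j$ is bounded in $H^1(B)$. By Lemma \ref{lem:korn}(i), its only weak limit point is zero. So $v_j\to0$ in $L^2(B)$.

If $p\in\partial M$, Korn's inequality on the Lipschitz domain $B\setminus M$ shows that $v_j\to0$ in $H^1(B\setminus M)$. After subtracting extensions of $v_j|_{B\setminus M}$ that tend to zero in $H^1(B)$, we may assume that $v_j=0$ outside $M$. If $p\notin\partial M$, then $B\subset M$. In both cases $\beta v_j\in H^1_0(M)$ for every real $\beta\in C_c^\infty(B)$. Therefore
\[
\int\beta\,\dd\nu=\lim_j\,(f_j,\beta\,\dd v_j)_{L^2}=\lim_j\,(f_j,\dd(\beta v_j))_{L^2}=0 .
\]
This contradicts $p\in\supp\nu$.
\end{proof}

\section{Transverse and mixed ray transforms of $k+\ell$ tensors}\label{sec:mixed}

In this section $k,\ell\geq0$ and $n\geq3$ are arbitrary. So are $E$ and its connection, except in Theorem \ref{thm:negative}. All potentials $v$ are trace-free $(k,\ell-1)$ tensors. For $\ell=0$ they are zero, and the conclusion $f=\dB v$ reads $f=0$.

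\subsection{The main results}

\begin{theorem}\label{thm:local}
Suppose that at least two principal curvatures of $\partial M$ are positive at $p\in\partial M$. There is $\tx\in C^\infty(M)$ such that the sets $O_p=\{\tx>-c\}$, $c>0$, form a basis of neighborhoods of $p$ in $M$, and the following holds for all small $c$. Let $f\in L^2(M)$ be a trace-free $(k,\ell)$ tensor such that $L_{k,\ell}f$ vanishes on $O_p$-local geodesics. Then
\[
f=\dB v\ \text{ in }O_p,\qquad v\in H^1_{loc}(O_p),\qquad v|_{O_p\cap\partial M}=0 .
\]
If $f$ is smooth in $O_p$, so is $v$. The set $O_p$ does not depend on $k$, $\ell$ or $E$.
\end{theorem}

\begin{proof}
Let $\Pi\subset T_p\partial M$ be a plane with $\nabla^2\rho_M|_\Pi>0$. Take a smooth function $\varphi$ which equals $\operatorname{dist}(\cdot,p)^2$ near $p$ and is positive away from $p$. Put $\tx=\rho_M-\kappa\varphi$ with $\kappa>0$ small. Then $\tx<0$ on $M\setminus\{p\}$, so the sets $O_p$ shrink to $p$. On a neighborhood $\mathcal U\subset S\wM$ of the unit circle of $\Pi$, both $\nabla^2\tx$ and $\nabla^2\rho_M$ are at least some $h>0$.

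We check (F). Property (F1) holds near $p$, with $\zeta$ the outward normal. For an interior point $z\in O_p$, choose a plane $\Pi_z\subset\ker\dd\tx(z)$ close to $\Pi$. There is $t_1>0$, independent of small $c$, such that the unit speed geodesics tangent to $\Pi_z$ stay in $\mathcal U$ for $|t|\leq t_1$. Along them
\[
\tx(\gamma(t))\geq\tx(z)+ht^2/2 .
\]
If $2c<ht_1^2$, they reach $\partial M$ in both directions before $|t|=t_1$. They do so transversally, because $\rho_M\circ\gamma$ is convex and negative at $t=0$. This proves (F2).

By \eqref{reduction}, $I_{k+\ell}\PP f$ vanishes on $O_p$-local geodesics. Apply Proposition \ref{prop:layer} with the bundle $E_k$, and then Lemma \ref{lem:transfer}(i).
\end{proof}

In the global result, $\mathcal G$ is as in Proposition \ref{prop:stability}. We view $L_{k,\ell}f$ as a section of the bundle over $\mathcal G$ whose fiber at $\gamma$ consists of the $E$-valued homogeneous polynomials of degree $k$ in $\eta\perp\dot\gamma(0)$.

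\begin{theorem}\label{thm:global}
Suppose that $\partial M$ is strictly convex and that $M$ carries a smooth strictly convex function. There is $C>0$ such that, for all trace-free $(k,\ell)$ tensors $f\in L^2(M)$,
\[
C^{-1}\|L_{k,\ell}f\|_{H^{1/2}(\mathcal G)}\leq\inf_{v\in H^1_0(M)}\|f-\dB v\|_{L^2(M)}\leq C\|L_{k,\ell}f\|_{H^{1/2}(\mathcal G)} .
\]
If $L_{k,\ell}f=0$, then $f=\dB v$ for some $v\in H^1_0(M)$, and $v\in C^\infty(M)$ if $f\in C^\infty(M)$. In particular, $T_k$ is injective on $L^2(M)$ for every $k$.
\end{theorem}

\begin{proof}
By \eqref{reduction}, $I_{k+\ell}\PP f$ is the image of $L_{k,\ell}f$ under a smooth injective bundle map. So their $H^{1/2}$ norms are equivalent. The second inequality follows from Lemma \ref{lem:transfer}(ii) and Proposition \ref{prop:stability}. The first follows from Lemma \ref{lem:mapping}, since $L_{k,\ell}\dB v=0$ for $v\in H_0^1(M)$. If $L_{k,\ell}f=0$, then $\PP f$ lies in the closed space $\dd H_0^1(M)$, and Lemma \ref{lem:transfer}(i) applies.
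\end{proof}

\begin{theorem}\label{thm:foliation}
Let $O=\{\tx>-c\}$ satisfy \textup{(F)}. Let $f\in L^2(M)$ be a trace-free $(k,\ell)$ tensor such that $L_{k,\ell}f$ vanishes on $O$-local geodesics. Then $f=\dB v$ in $O$, where $v\in H^1_{loc}(O)$ vanishes on $O\cap\partial M$. If $f$ is smooth in $O$, so is $v$.
\end{theorem}

\begin{proof}
Combine \eqref{reduction}, Proposition \ref{prop:layer} and Lemma \ref{lem:transfer}(i).
\end{proof}

\begin{remark}
Let $M_0$ be as in Theorem \ref{thm:global}, with convex function $\tx$ and minimum point $z_0$. Let $M'$ be a closed manifold of positive dimension. The product $M=M_0\times M'$ contains closed geodesics, so it has no strictly convex function, and its boundary is nowhere strictly convex. Nevertheless $O=(M_0\setminus\{z_0\})\times M'$ satisfies (F), with planes tangent to $M_0$. Since $O$ has full measure, every $T_k$ is injective on $L^2(M)$.
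\end{remark}

\subsection{Negative curvature and Higgs fields}
A smooth section of $E$ over $SM$ has \emph{degree $m$} if it is the restriction of a polynomial of degree at most $m$ in $\zeta$. Equivalently, it is the sum of an $m$ tensor and an $(m-1)$ tensor. Let $X$ denote covariant differentiation along the geodesic flow.

We use the following case of \cite[Theorem 1.1]{GPSU}. Let $M$ be oriented, with strictly convex boundary and negative sectional curvature, and let the connection be unitary. If a smooth section of degree $m$ integrates to zero along all geodesics with endpoints on $\partial M$, then it equals $Xu$, where $u$ is smooth, has degree $m-1$, and vanishes over $\partial M$.

\begin{theorem}\label{thm:negative}
Let $M$ be oriented, with strictly convex boundary and negative sectional curvature, and let the connection on $E$ be unitary. Then $L_{k,\ell}$ is $s$-injective on smooth tensors.
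\end{theorem}

\begin{proof}
The connection on $E_k$ is unitary. So if $L_{k,\ell}f=0$, then $\PP f=Xu$ with $u$ as above and $m=k+\ell$. The part of $u$ with the parity of $m-1$ in $\zeta$ is an $(m-1)$ tensor $V$, and $\dd V=\PP f$. Apply Lemma \ref{lem:transfer}(i).
\end{proof}

Finally, let $\Phi$ be any smooth endomorphism of $E$. The attenuated ray transform of a section $f$ over $SM$ is defined by solving $(X+\Phi)u=f$ with $u=0$ at incoming boundary vectors, and recording $u$ at outgoing ones.

\begin{theorem}\label{thm:higgs}
Let $M$ be as in Theorem \ref{thm:global}. If $f$ has degree $m$ and its attenuated ray transform vanishes, then $f=(X+\Phi)u$, where $u$ is smooth, has degree $m-1$, and vanishes over $\partial M$.
\end{theorem}

\begin{proof}
Let $u$ be the solution above. Give $E\oplus(TM\otimes E)$ the connection
\[
\widetilde\nabla_\zeta(a,b)=\big(\nabla_\zeta a+\Phi\langle\zeta,b\rangle_g,\ \nabla_\zeta b+\zeta\otimes\Phi a\big),
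\]
and let $\widetilde X$ be the corresponding derivative along the geodesic flow. Since $|\zeta|_g=1$ on $SM$,
\[
\widetilde X(u,\zeta\otimes u)=(f,\zeta\otimes f).
\]
The right side is the sum of an $(m+1)$ tensor and an $m$ tensor, and it integrates to zero along every geodesic. Reversing the geodesic changes the relative sign of the two integrals, so each of them vanishes. By Theorem \ref{thm:global} with $k=0$, both tensors are potential fields. Hence $(u,\zeta\otimes u)$ is smooth, vanishes over $\partial M$, and has degree $m$.

Write $u=u_m+u_{m-1}$ with $u_j$ homogeneous of degree $j$, and let $\zeta_1$ be a linear coordinate on a fiber. Since $\zeta_1u$ has degree $m$, parity shows that $\zeta_1u_m$ agrees on the unit sphere with a homogeneous polynomial of degree $m-1$. So $|\zeta|_g^2$ divides $\zeta_1u_m$, and therefore it divides $u_m$. Thus $u$ has degree $m-1$.
\end{proof}

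\end{document}
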